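\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}{\operatorname{in}}
\newcommand{\outd}{\operatorname{out}}
\newcommand{\DD}{\overline{D}}

\title{Star Voting for Simpler Edge Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short deterministic algorithm that finds a minimum cut of a simple undirected graph in $O(m\log n)$ time, and of an $\alpha$-balanced simple directed graph in $O(\alpha^4m\log m)$ time. This reproves, with better bounds, the theorem of Henzinger, Rao and Wang, whose running times are $O(m\log^2n\,(\log\log n)^2)$ and $O(\alpha^2m\log^2m\,(\log\log m)^2+\alpha^4m\log^2m)$.

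Like theirs, our algorithm contracts the graph without destroying any non-trivial minimum cut and passes the result to Gabow's algorithm. The contraction, however, needs no flows, diffusions or expander decompositions. We keep a set of candidate edges and shrink it by majority votes among sparse certificates, each computed after collapsing a greedily chosen family of stars. The analysis consists of a few counting arguments.
\end{abstract}

\section{Introduction}

The edge connectivity $\lambda$ of a graph with $n$ vertices and $m$ edges is the least number of edges that cross a cut. Karger~\cite{Kar} showed how to compute it in near-linear time using randomness. For simple graphs, Kawarabayashi and Thorup~\cite{KT} removed the randomness, with running time $O(m\log^{12}n)$. They contract a graph of minimum degree $\delta$ to a multigraph with $\tilde O(m/\delta)$ edges in which every non-trivial minimum cut survives. On so few edges Gabow's $\tilde O(\lambda m)$ algorithm~\cite{Gab} is fast enough. We call such a contraction a \emph{K-T decomposition}.

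Henzinger, Rao and Wang~\cite{HRW} lowered the running time to $O(m\log^2n\,(\log\log n)^2)$. They also treated \emph{$\alpha$-balanced} directed graphs~\cite{EMPS}, in which each direction carries at least a $1/\alpha$ fraction of the edges of every cut. Their main theorem is that a minimum cut of an $\alpha$-balanced simple directed graph can be found deterministically in time
\[
O\bigl(\alpha^2m\log^2m\,(\log\log m)^2+\alpha^4m\log^2m\bigr).
\]

We give an elementary proof of this theorem, with the smaller bound $O(\alpha^4m\log m)$ (Theorem~\ref{thm:main}). Undirected graphs are the case $\alpha=2$. Our K-T decomposition has $O(\alpha^4m/\delta)$ edges, a logarithmic factor fewer than that of~\cite{HRW}. We use two results without proof. One is Gabow's algorithm, which is also the last step of~\cite{KT,HRW}. The other is the linear-time sparse certificate of Nagamochi and Ibaraki~\cite{NI}.

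\medskip\noindent
{\bf Stars versus low-conductance cuts.}
The decompositions of~\cite{KT,HRW} break the graph along cuts of low conductance until no small cut can split a piece evenly. Most of their length goes into finding these cuts and certifying the pieces. In~\cite{HRW} this takes a truncated push-relabel algorithm, excess scaling, a system of seed sets, and three nested loops.

We never look for such cuts. Consider a nearly $\delta$-regular undirected graph, and merge each vertex into a neighbor, its \emph{parent}, using only $O(n/\delta)$ parents in all. This can spoil a minimum cut $S$, since a vertex may lie on the other side from its parent. But if fewer than $t$ vertices are misplaced in this way, then $S$ still has only $O(t\delta)$ edges after the merge. A sparse certificate with $O(t\delta\cdot n/\delta)=O(tn)$ edges therefore contains all of them. The misplaced vertices give themselves away: most of their edges to their own side now cross the cut, so they have large degree in the certificate. Adding the edges at such vertices yields a set of $O(tn)$ edges that contains the original cut.

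To keep $t$ small we repeat this trial, never giving a vertex the same parent twice. Each misplacement uses up an edge of the cut, so there are $O(\delta)$ misplacements in total. Among $\Theta(\delta/t)$ trials, at least half thus have fewer than $t$, and a majority vote recovers the cut. This argument applies to all non-trivial minimum cuts at once. For $t$ a small constant times $\delta$, the vote discards half of the edges in linear time. We can then afford twice as many trials, so we halve $t$ and continue.

\medskip\noindent
{\bf Other Previous Work.}
The closest earlier algorithms are randomized. Ghaffari, Nowicki and Thorup~\cite{GNT} combine random contractions, sparse certificates and voting, and we take this combination from them. Star contraction, with random centers and random parents, is due to Apers et al.~\cite{AEG}. Both papers analyze the event that a trial contracts no edge of the cut. What we add is a trial that tolerates misplaced vertices, so that disjoint choices of parents can replace independent ones, together with the halving schedule that pays for the trials.

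Several smaller ideas also have precedents. Matula~\cite{Mat} introduced dominating sets to this problem, and Kenneth-Mordoch~\cite{Ken} recently used them for deterministic cut-query algorithms. Our rule for vertices of large certificate degree plays the role of shaving in~\cite{KT}. The inner procedures of~\cite{KT,HRW} also try several disjoint seed sets. Our critical cuts resemble the friendly cuts of Abboud, Krauthgamer and Trabelsi~\cite{AKT}.

The simplest deterministic algorithms known to us are that of Saranurak~\cite{Sar} and its recent simplification by El-Hayek, Henzinger and Zheng~\cite{EHZ}. Both call deterministic expander decomposition as a black box. They run in $m^{1+o(1)}$ time on undirected graphs, and so do not give the theorem of~\cite{HRW}. For weighted undirected graphs, deterministic almost-linear and near-linear algorithms appear in~\cite{Li} and~\cite{HLRW}. Two very recent preprints, which we have seen only in part, go further in that setting: \cite{GH26} derandomizes Karger's choice of trees by multiplicative weights, and~\cite{Lin26} announces linear time. We claim no speed record for undirected graphs; our aim is a short proof.

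\medskip\noindent
{\bf Organization of Paper.}
Section~\ref{sec:prelim} fixes notation and states the two cited results. Section~\ref{sec:vote} describes and analyzes the voting algorithm, for undirected graphs with comparable degrees. Section~\ref{sec:kt} derives the K-T decomposition of a balanced directed graph, and Section~\ref{sec:time} proves the main theorem.

\section{Preliminaries and notations}\label{sec:prelim}

Input graphs have no isolated vertices, and all algorithms are deterministic. A \emph{cut} is a non-empty proper subset $S$ of the vertices. Its \emph{sides} are $S$ and the complement $\bar S$, and it is \emph{non-trivial} if both sides have at least two vertices. A cut \emph{separates} two vertices if they lie on different sides, and an edge \emph{crosses} it if its endpoints are separated. For a set $F$ of undirected edges, $\deg_F(v)$ is the number of edges of $F$ at $v$.

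A directed graph is \emph{simple} if it has no loops and at most one edge from $u$ to $v$ for each ordered pair $(u,v)$. We write $e(A,B)$ for the number of edges directed from $A$ to $B$, and put $\outd(S)=e(S,\bar S)$ and $\ind(S)=e(\bar S,S)$. A \emph{minimum cut} minimizes $\outd(S)$, and the minimum is the edge connectivity $\lambda$. The graph is \emph{$\alpha$-balanced} if
\[
\ind(S)+\outd(S)\le\alpha\,\outd(S)\qquad\text{for every cut }S.
\]
As in~\cite{HRW}, the algorithm is given $\alpha$. We round it up to an integer. Replacing each edge of a simple undirected graph by two opposite edges gives a $2$-balanced simple directed graph with the same cut values.

\begin{lemma}[Nagamochi and Ibaraki~\cite{NI}]\label{lem:ni}
Given an undirected multigraph $H$ with $n$ vertices and $m$ edges and an integer $k\ge1$, one can compute in $O(n+m)$ time a \emph{$k$-certificate} of $H$. This is a union of $k$ forests of $H$ that contains all edges of every cut crossed by at most $k$ edges.
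\end{lemma}

The forests are obtained by removing a maximal spanning forest $k$ times. An edge that is left over has its endpoints connected in each of them, so any cut it crosses has more than $k$ edges.

\begin{lemma}[Gabow~\cite{Gab}]\label{lem:gabow}
A minimum cut of a strongly connected directed multigraph with $m$ edges and edge connectivity $\lambda$ can be computed in $O(\lambda m\log m)$ time.
\end{lemma}

\section{Voting Algorithm}\label{sec:vote}

In this section $G=(V,E)$ is a simple undirected graph on $n$ vertices whose degrees all lie between $3d$ and $\Delta=\beta d$. Here $d>0$ is real, while $\beta$ and $\Delta$ are positive integers.

\begin{definition}
A cut of $G$ is \emph{critical} if at most $\Delta$ edges cross it and every vertex has at least $3d$ neighbors on its own side. A set $R\subseteq E$ is a \emph{cover} if it contains every edge that crosses a critical cut.
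\end{definition}

Our goal is a small cover. We start from the cover $E$ and work in \emph{rounds}. A round is given a cover $R$ and an integer $t$ with
\begin{equation}\label{eq:inv}
4\beta\le t\le d\qquad\text{and}\qquad |R|\le1200\,\beta^3tn .
\end{equation}
It runs a number of trials and produces a cover that meets half of this size bound. We have not optimized the constants.

\subsection{Star Trial}

A round begins by computing the connected components of $(V,E\setminus R)$. In each component with more than $d$ vertices it fixes one vertex, the \emph{representative} of all vertices in that component. Let $U$ be the set of vertices in the remaining components. Since $R$ is a cover and $G$ is simple, we have the following.

\begin{observation}\label{obs}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item There are at most $n/d$ representatives, and no critical cut separates a vertex of $V\setminus U$ from its representative.
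\item Every $v\in U$ has fewer than $d$ edges outside $R$. Hence $\deg_R(v)\ge2d$, and summing over $U$ gives $|U|\le|R|/d$.
\end{enumerate}
\end{observation}

A trial (Algorithm~\ref{alg:trial}) builds a map $p\colon V\to V$, in which vertices of $U$ are \emph{adopted} by neighbors. We say that $w$ is \emph{available} to $v\in U$ if $vw\in R$ and $w$ did not adopt $v$ in an earlier trial of the same round. The map $p$ is applied once and never iterated, so it does not matter if a vertex both adopts and is adopted.

\begin{algorithm}[ht]
\caption{\emph{Star-Trial}$(R,t)$}\label{alg:trial}
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item For $v\notin U$, let $p(v)$ be the representative of $v$. For $v\in U$, let $p(v)=v$ and call $v$ an \emph{orphan}.
\item\label{step:adopt} Examine each $w\in V$ in turn. If $w$ is available to at least $s=25\beta^2t$ orphans, it adopts them all: each such orphan $v$ gets $p(v)=w$ and ceases to be an orphan.
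\item Form the multigraph $H$ on $V$ with one edge $p(u)p(v)$, the \emph{image} of $uv$, for each $uv\in R$, and discard loops. Compute a $t\Delta$-certificate of $H$. Let $C\subseteq R$ be the set of edges whose images belong to it.
\item Call $v$ \emph{heavy} if $\deg_C(v)\ge d$. Return $C$ together with all edges of $R$ that have a heavy endpoint.
\end{enumerate}
\end{algorithm}

A cut \emph{misplaces} $v$ in a trial if it separates $v$ from $p(v)$. The following lemma is proved in Section~\ref{sec:trial-proof}.

\begin{lemma}\label{lem:trial}
Suppose that $R$ is a cover, that~\eqref{eq:inv} holds, and that at most $d$ trials of the round have already been run. Then \emph{Star-Trial} takes $O(\beta^3tn)$ time and returns a set $R'\subseteq R$ with the following properties.
\begin{enumerate}[label=(\arabic*),nosep]
\item $|R'|\le300\,\beta^3tn$.
\item If a critical cut $S$ misplaces fewer than $t$ vertices, then $R'$ contains every edge that crosses $S$.
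\end{enumerate}
\end{lemma}

\subsection{Halving Procedure}

Algorithm~\ref{alg:halve} combines the trials of each round by a vote. Its guarantee is proved in Section~\ref{sec:halve-proof}.

\begin{algorithm}[ht]
\caption{Halving procedure}\label{alg:halve}
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item Set $R=E$.
\item For each power of two $t$ in the interval $[4\beta,d]$, in decreasing order, perform a round:
\begin{enumerate}[nosep]
\item Compute $U$ and the representatives.
\item Run \emph{Star-Trial}$(R,t)$ a total of $L=\lceil4\Delta/t\rceil$ times.
\item Replace $R$ by the set of edges returned by at least $L/2$ of these trials.
\end{enumerate}
\item Return $R$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:cover}
Algorithm~\ref{alg:halve} returns a cover with $O(\beta^4n)$ edges in $O(\beta^3n\Delta\log n)$ time.
\end{theorem}

\subsection{Analysis of \emph{Star-Trial}}\label{sec:trial-proof}

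\begin{proof}[Proof of Lemma~\ref{lem:trial}]
We record past adoptions with one bit at each end of each edge of $R$. Step~\ref{step:adopt} is then one pass over the adjacency lists of $R$. By Lemma~\ref{lem:ni} the whole trial takes $O(n+|R|)=O(\beta^3tn)$ time.

\smallskip
(1) Let $Q$ be the set of vertices that are still orphans after Step~\ref{step:adopt}. Each $w$ is available to fewer than $s$ vertices of $Q$, since otherwise it would have adopted them. Each $v\in Q$ has $\deg_R(v)\ge2d$ and was adopted at most $d$ times in this round, so at least half of its neighbors along $R$ are available to it. Counting the pairs $(v,w)$ with $v\in Q$ and $w$ available to $v$ gives
\[
\sum_{v\in Q}\deg_R(v)\le2sn=50\,\beta^2tn .
\]

Let $P$ consist of the representatives and the vertices that adopt in this trial. Each of the latter adopts at least $s$ vertices of $U$. By Observation~\ref{obs} and~\eqref{eq:inv},
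\[
|P|\le\frac nd+\frac{|R|}{ds}\le\frac nd+\frac{48\beta n}{d}\le\frac{49\beta n}{d}.
\]
An edge of $R$ with no endpoint in $Q$ has its image inside $P$. The certificate is a union of $t\Delta$ forests, so it has at most $t\Delta|P|\le49\beta^2tn$ edges inside $P$. Together with the edges at $Q$, this gives $|C|\le100\,\beta^2tn$.

There are at most $2|C|/d$ heavy vertices, each of degree at most $\beta d$. Hence $|R'|\le(1+2\beta)|C|\le300\,\beta^3tn$.

\smallskip
(2) Let $X$ be the set of vertices misplaced by $S$, so that $|X|\le t-1$. If an edge of $R$ has no endpoint in $X$, then it crosses $S$ exactly when its image does. At most $\Delta$ edges of $G$ cross $S$, and at most $(t-1)\Delta$ have an endpoint in $X$. So at most $t\Delta$ edges of $H$ cross $S$, and by Lemma~\ref{lem:ni},
\begin{equation}\label{eq:inC}
\text{every edge of $R$ whose image crosses $S$ belongs to $C$.}
\end{equation}

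We claim that every $v\in X$ is heavy. By Observation~\ref{obs}(a), $v\in U$. Of the at least $3d$ neighbors of $v$ on its own side, fewer than $d$ are joined to $v$ by an edge outside $R$, and fewer than $t\le d$ lie in $X$. Let $w$ be any of the others. Then $p(w)$ is on the side of $v$ while $p(v)$ is not, so $vw\in C$ by~\eqref{eq:inC}. There are at least $d$ such $w$, which proves the claim.

Now take an edge that crosses $S$. It lies in $R$, because $R$ is a cover. If it has an endpoint in $X$, that endpoint is heavy. If not, its image crosses $S$ and it lies in $C$. In both cases it belongs to $R'$.
\end{proof}

\subsection{Analysis of the halving procedure}\label{sec:halve-proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
If $[4\beta,d]$ contains no power of two, then $d<8\beta$, and the cover $E$ has at most $n\Delta/2<4\beta^2n$ edges. Otherwise we show by induction that every round starts with a cover satisfying~\eqref{eq:inv}. The first round has $t>d/2$, so $|E|\le n\beta d/2<\beta tn$, as required.

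Consider a round that starts with such a cover. Lemma~\ref{lem:trial} applies to all of its trials, since $L-1<4\Delta/t\le d$.

Fix a critical cut $S$. By Observation~\ref{obs}(a), $S$ misplaces a vertex $v$ only when $v$ is adopted along an edge that crosses $S$. During the round each endpoint of an edge adopts the other at most once. So $S$ misplaces at most $2\Delta$ vertices in total over all trials, counted with repetition. At most $2\Delta/t\le L/2$ trials can therefore have $t$ or more misplaced vertices. By Lemma~\ref{lem:trial}(2), each of the other trials returns all edges that cross $S$. These edges survive the vote, and as $S$ was arbitrary, the new set $R$ is a cover.

By Lemma~\ref{lem:trial}(1), the trials cast at most $L\cdot300\,\beta^3tn$ votes. An edge needs $L/2$ votes to survive, so the new cover has at most $600\,\beta^3tn$ edges. This is the size bound in~\eqref{eq:inv} for $t/2$, which completes the induction. The last round has $t<8\beta$, so the final cover has $O(\beta^4n)$ edges.

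A round spends $O(n\Delta)$ time on components and $L\cdot O(\beta^3tn)=O(\beta^3n\Delta)$ time on trials and votes. Since $d<n$, there are $O(\log n)$ rounds.
\end{proof}

\section{The Kawarabayashi--Thorup decomposition}\label{sec:kt}

Let $D$ be an $\alpha$-balanced simple directed graph with $m$ edges. Let $\delta$ be the smallest in-degree or out-degree of a vertex. Then $\delta\ge1$ by balance, and $\lambda\le\delta$. Let $G_0$ be the simple undirected graph in which two vertices are adjacent when $D$ has an edge between them in either direction. The next lemma is our only use of balance and of the minimality of the cut.

\begin{lemma}\label{lem:local}
If $S$ is a non-trivial minimum cut of $D$, then at most $\alpha\delta$ edges of $G_0$ cross $S$, and every vertex has at least $\delta/2$ neighbors in $G_0$ on its own side.
\end{lemma}

\begin{proof}
The first claim holds because $\ind(S)+\outd(S)\le\alpha\lambda\le\alpha\delta$. For the second, let $v\in S$. Since $S$ is non-trivial, $S\setminus\{v\}$ is a cut. Its value is $\outd(S)-e(v,\bar S)+e(S,v)$, so minimality gives $e(S,v)\ge e(v,\bar S)$. Hence
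\[
e(v,S)+e(S,v)\ge e(v,S)+e(v,\bar S)=\outd(v)\ge\delta .
\]
For $v\in\bar S$, the cut $S\cup\{v\}$ gives $e(v,\bar S)\ge e(S,v)$ in the same way, and so $e(\bar S,v)+e(v,\bar S)\ge\ind(v)\ge\delta$. Each neighbor of $v$ accounts for at most two of these edges.
\end{proof}

It remains to bound the degrees, which we do by splitting vertices.

\begin{theorem}\label{thm:kt}
In $O(\alpha^4m\log m)$ time one can contract $D$ to a directed multigraph $\DD$ with $O(\alpha^4m/\delta)$ edges, without merging two vertices that are separated by a non-trivial minimum cut of $D$.
\end{theorem}

\begin{proof}
Put $d=\delta/6$, $\beta=24\alpha$ and $\Delta=\beta d=4\alpha\delta$. For each vertex of $G_0$ of degree more than $\Delta$, divide its edges into groups of size between $\Delta/2$ and $\Delta$, and replace the vertex by one copy for each group. The resulting graph $G$ is simple, and we identify its edges with those of $G_0$. All of its degrees lie between $\delta$ and $\Delta$, so it has $n\le2m/\delta$ vertices.

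Let $S$ be a non-trivial minimum cut of $D$. Placing every copy on the side of its original gives a cut of $G$ with the same crossing edges as in $G_0$. By Lemma~\ref{lem:local} there are at most $\alpha\delta\le\Delta$ of them, and a vertex that was not split has at least $\delta/2=3d$ neighbors on its own side. A copy has at least $\Delta/2-\alpha\delta=\alpha\delta\ge3d$ such neighbors. So this cut of $G$ is critical.

Theorem~\ref{thm:cover} gives a cover $R$ of $G$ with $O(\beta^4n)=O(\alpha^4m/\delta)$ edges. Since $n\Delta\le8\alpha m$, this takes $O(\alpha^4m\log m)$ time. Form $\DD$ from $D$ by merging each connected component of $G_0-R$ into one vertex and deleting loops. No edge of $G_0-R$ crosses a non-trivial minimum cut, so each component lies on one side of it. Every edge of $\DD$ comes from an edge of $R$, so $\DD$ has at most $2|R|$ edges.
\end{proof}

\section{Running time analysis}\label{sec:time}

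\begin{theorem}\label{thm:main}
A minimum cut of an $\alpha$-balanced simple directed graph with $m$ edges can be found deterministically in $O(\alpha^4m\log m)$ time. In particular, a minimum cut of a simple undirected graph with $n$ vertices and $m$ edges can be found deterministically in $O(m\log n)$ time.
\end{theorem}

\begin{proof}
If the graph $D$ is not strongly connected, a graph search finds a cut of value $0$. Otherwise compute $\DD$ by Theorem~\ref{thm:kt}. The connectivity of $\DD$ may exceed $\delta$, so we cap it before running Gabow's algorithm. Add a new vertex $z$, and join it to an arbitrary vertex $x$ of $\DD$ by $\delta$ parallel edges in each direction. The resulting multigraph is strongly connected and has edge connectivity at most $\delta$. It has at most $3m$ edges, and also $O(\alpha^4m/\delta)$ edges, because $\delta^2\le m$. Lemma~\ref{lem:gabow} finds a minimum cut of it in time
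\[
O\bigl(\delta\cdot(\alpha^4m/\delta)\cdot\log m\bigr)=O(\alpha^4m\log m).
\]

If this cut has value less than $\delta$, it does not separate $z$ from $x$. It then corresponds to a cut of $D$ with the same value, which we return. Otherwise we return a trivial cut of $D$ of value $\delta$.

If $\lambda=\delta$, the first case cannot occur, and the answer is correct. If $\lambda<\delta$, every minimum cut of $D$ is non-trivial and so survives in $\DD$. Placing $z$ on the side of $x$ leaves its value unchanged. Gabow's algorithm thus finds a cut of value at most $\lambda$, and we return a minimum cut of $D$.

The undirected case follows by taking $\alpha=2$, since $\log m=O(\log n)$.
\end{proof}

\end{document}
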